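# A convergent strong-coupling method for preforming molecules from light-Fermi–heavy-Bose mixtures in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The efficiency for preforming molecules in a light-Fermi–heavy-Bose lattice mixture has been calculated to second order in the hopping $t$, with the accuracy judged against simulations. We replace that expansion by a sequence of cluster approximations and prove that it converges. On the square lattice, the error of the efficiency at level $r$ is at most $410(r+1)(t/T)^{2r+2}$ for all $T>t$. This bound is independent of the interactions, the trap and the system size, and it needs no cutoff on the boson occupation. It covers temperatures at which the power series in $t$ diverges. With a local gap $\gamma$, convergence continues down to $T=25t^2/(4\gamma)$, and we bound the effect of the rare states that close this gap in a trap. The entropy is bracketed as well. In $d$ dimensions, we also prove that heat-bath Monte Carlo sampling of $L$ sites equilibrates in $O(L\ln L)$ updates for $T\ge t\sqrt{d/2}$.

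## I. INTRODUCTION

Ultracold polar molecules are made by associating pairs of atoms and transferring them to the rovibrational ground state [1]. An optical lattice helps with the first step, because a site with one atom of each species is converted very reliably [2]. The yield is then controlled by the equilibrium probability of such sites.

For $^{40}$K–$^{87}$Rb in a deep lattice, the bosons can be treated as static, which gives the Fermi-Bose Falicov-Kimball model. Its efficiency was calculated in Ref. [3] with inhomogeneous dynamical mean-field theory and Monte Carlo (MC) simulation. Hu, Freericks, Maśka and Williams [4] then derived much cheaper strong-coupling (SC) formulas of order $t^2$. These matched the simulations for $T>t$ at every coupling tested, and at lower temperatures for strong attraction. The formulas come with no error estimate, and agreement at tested parameters cannot guarantee the outcome of a parameter scan.

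Several rigorous results are related to this problem. For two-state heavy particles, Kennedy and Lieb [5] proved clustering at high temperature by a Dobrushin argument, and checkerboard order at low temperature. Messager and Miracle-Solé [6] gave a convergent expansion of the effective interaction at large coupling. Ueltschi [7] proved analyticity at small $t/T$ for arbitrary on-site terms, assuming translation invariance and finitely many states per site. His explicit condition for the cubic Hubbard model is $t/T<1.75\times10^{-4}$, with a second domain at small $t^2/(UT)$. Recently, Bakshi, Moitra and Tan [8] proved rapid mixing of a quantum sampler for the Hubbard model at $T\ge\mathrm{const}\cdot d^3t$, again for arbitrary on-site terms. References [7,8] allow both species to hop, so they treat a harder model than ours.

In this paper, we give an SC method of arbitrary order whose error is proved to vanish geometrically throughout the range $T>t$ observed in Ref. [4]. No proof based on convergence of the hopping series can cover this range (Sec. IV B). In $d$ dimensions, our threshold for convergence and for rapid sampling grows only as $t\sqrt d$.

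Several ingredients are known. The single-site representation is that of Brandt and Mielsch [9]. Local clusters are used in linked-cluster and travelling-cluster calculations [10], and the site-by-site evaluation of $\ln\mathcal Z$ follows Ref. [11]. We use the comparison method of Dobrushin [12] in its path-coupling form [13], together with Weyl circles and the hyperbolic geometry of Green's functions [14]. To our knowledge, the new step is Eq. (15). It bounds all the influences of one site through a single wave function, uniformly in the on-site energies.

Section II defines the model and the approximations. Section III derives the estimates, and Sec. IV applies them to the efficiency and entropy. Section V treats MC sampling, and Sec. VI concludes.

## II. FERMI-BOSE FALICOV-KIMBALL MODEL

Let $\Lambda\subset\mathbb Z^d$ have $L$ sites, and set $k_B=1$ and $\beta=1/T$. With $n_j$ bosons at site $j$, the Hamiltonian is

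$$H=\sum_{jk}K_{jk}f_j^\dagger f_k+\sum_j\Big[v_j(n_j)f_j^\dagger f_j+(V_j-\mu_b)n_j+\tfrac12U_{bb}n_j(n_j-1)\Big].\tag{1}$$

Here $K_{jk}=-t$ for nearest neighbors and vanishes otherwise, and $v_j(m)=V_j-\mu_f+U_{bf}m$. We take $U_{bb}>0$, while $U_{bf}$, the trap $V_j$ and the chemical potentials are arbitrary. Each $n_j$ may also be restricted to any nonempty set of *allowed* values.

Let $\phi_j(m)$ be the Boltzmann factor of the purely bosonic terms, and let $h(n)=K+\mathrm{diag}[v_j(n_j)]$. Tracing out the fermions gives

$$\mathcal Z=\sum_n\prod_j\phi_j(n_j)\,\det\big(1+e^{-\beta h(n)}\big).\tag{2}$$

The normalized summand is the boson distribution $\mathbb P(n)$. At $t=0$ it is the product of the atomic probabilities

$$p_j(m)=\phi_j(m)\big(1+e^{-\beta v_j(m)}\big)/\mathcal Z_j^{(0)},\tag{3}$$

where $\mathcal Z_j^{(0)}$ is the normalization. Let $P_j(m,n_f)$ be the probability of $m$ bosons and $n_f\in\{0,1\}$ fermions at $j$. The efficiency is

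$$\mathcal E=\frac1N\sum_jP_j(1,1),\tag{4}$$

where $N$ is the mean boson number. In Ref. [4] this also equals the fermion number.

Distances $|j-k|$ are counted in lattice steps. We write $\Sigma_r$ for the number of points of $\mathbb Z^d$ at distance $r$ from the origin, so $\Sigma_r=4r$ for $d=2$. Let $B_r(j)$ be the set of sites of $\Lambda$ within distance $r$ of $j$.

The *level-$r$ approximation* $P_j^{(r)}$ is $P_j$ calculated for the isolated cluster $B_r(j)$. Inserting it in Eq. (4), with the same $N$, defines $\mathcal E^{(r)}$. Numbering the sites and putting $\Lambda_j=\{1,\dots,j\}$, we also define

$$\ln\mathcal Z^{(r)}=\sum_{j=1}^L\ln\frac{\mathcal Z[B_r(j)\cap\Lambda_j]}{\mathcal Z[B_r(j)\cap\Lambda_{j-1}]}.\tag{5}$$

Two hopping scales will appear: $\sigma^2=2dt^2$ and $b^2=(d^2+1)t^2\ge\sigma^2$. We call the model *gapped* if, for some $\gamma>0$, every allowed state has $|v_j(m)|\ge2dt+\gamma$. We consider two regimes.

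| Regime | Parameters | Temperature | $q$ | $\Gamma$ |
|---|---|---|---|---|
| (a) | arbitrary | $T>T_*=b/\sqrt5$ | $(T_*/T)^2$ | $\cosh^2(\beta\sigma/2)<2.9$ |
| (b) | gapped | $T>T_\gamma=5b^2/(4\gamma)$ | $T_\gamma/T$ | $e^{2/5}$ |

On the square lattice, $T_*=t$.

## III. STRONG-COUPLING FORMALISM

We first express local probabilities through one hybridization function, and then bound how strongly other sites can change it. The final error bounds are Eqs. (26)–(30).

Sums and products over $\omega$ run over $\omega=(2\ell+1)\pi T$ with $\ell\ge0$. We set $\Omega=\omega$ for general parameters and $\Omega=\sqrt{\omega^2+\gamma^2}$ in the gapped case. Since $\|K\|\le2dt$, the bound $\|(i\omega-h)^{-1}\|\le1/\Omega$ holds on every subset of the lattice. We will use

$$\sum_\omega\omega^{-2}=\frac{\beta^2}{8},\quad\sum_\omega\omega^{-4}=\frac{\beta^4}{96},\quad\sum_\omega\omega^{-6}=\frac{\beta^6}{960},\quad\sum_\omega\frac1{\omega^2+\gamma^2}\le\frac\beta{4\gamma}.$$

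### A. Single-site representation

Let $h_{\setminus j}$ be $h$ with site $j$ deleted, and define

$$\zeta_j=i\omega-\sum_{kl}K_{jk}\big[(i\omega-h_{\setminus j})^{-1}\big]_{kl}K_{lj}.$$

Then $\mathrm{Im}\,\zeta_j\ge\omega$ and $|\zeta_j-i\omega|\le\sigma^2/\Omega$. The product $\cosh(\beta E/2)=\prod_\omega(1+E^2/\omega^2)$ and the Schur determinant formula give, for $n_j=m$,

$$R_j(m)\equiv\frac{\det(1+e^{-\beta h})}{(1+e^{-\beta v_j(m)})\det(1+e^{-\beta h_{\setminus j}})}=\prod_\omega\left|\frac{\zeta_j-v_j(m)}{i\omega-v_j(m)}\right|^2.\tag{6}$$

Put $\bar R_j=\sum_mp_j(m)R_j(m)$. Given the other bosons, the probability of $n_j=m$ and the corresponding fermion density are

$$\mathcal W_j(m)=\frac{p_j(m)R_j(m)}{\bar R_j},\qquad\rho_j(m)=\frac12+2T\sum_\omega\mathrm{Re}\frac1{\zeta_j-v_j(m)}.\tag{7}$$

Thus $P_j(m,1)$ is the average of $\mathcal W_j(m)\rho_j(m)$ over $\mathbb P$.

Cutting the bonds at $j$ replaces $h$ by the average of $h$ and its conjugate under $f_j\to-f_j$. Since $\mathrm{Tr}\ln(1+e^{-\beta h})$ is convex in $h$, we have $R_j\ge1$. Equation (6) also gives $R_j\le\prod_\omega(1+\sigma^2/\Omega^2)^2$. For general parameters this product is $\Gamma_0=\cosh^2(\beta\sigma/2)$. In regime (b) it is at most $\exp(\beta b^2/2\gamma)\le e^{2/5}$. Hence, in both regimes,

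$$1\le R_j(m)\le\Gamma,\qquad p_j(m)/\Gamma\le\mathcal W_j(m)\le\Gamma p_j(m).\tag{8}$$

With $\Gamma_0$ in place of $\Gamma$, these bounds hold at every temperature.

### B. Influence of one site on another

We regard a deleted site as being in an extra state with $v=\infty$. Fix the states of all sites except $k$, and let $j\ne k$ be a site that is present. The *influence* $\delta_{jk}$ is the least number such that any change at $k$ alters each of

$$\ln R_j(m),\qquad\ln[R_j(m)/R_j(m')],\qquad\pi\rho_j(m)$$

by at most $\delta_{jk}$, for all allowed $m,m'$. Then $\ln\mathcal W_j(m)$ and $\ln\bar R_j$ also change by at most $\delta_{jk}$. In total variation distance, the old and new conditional distributions obey

$$\|\mathcal W_j-\mathcal W_j'\|\le\delta_{jk}/4.\tag{9}$$

To see this, interpolate linearly between their logarithmic weights. The derivative of the probability of any event is a covariance between its indicator and a variable whose range has length at most $\delta_{jk}$. The two standard deviations are at most $1/2$ and $\delta_{jk}/2$.

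Suppose that at frequency $\omega$ the change at $k$ alters each of

$$\ln|\zeta_j-v|,\qquad\ln\left|\frac{\zeta_j-v}{\zeta_j-v'}\right|,\qquad\frac\omega{\zeta_j-v}$$

by at most $D_{jk}(\omega)$, for all allowed energies $v,v'$ at $j$. Since $\omega\ge\pi T$, Eqs. (6) and (7) imply

$$\delta_{jk}\le2\sum_\omega D_{jk}(\omega).\tag{10}$$

To find $D_{jk}$, let $I=\{j,k\}$, let $J$ contain the other present sites, and put $G=(i\omega-h_J)^{-1}$. The complex symmetric $2\times2$ matrix $M=i\omega-K_{II}-K_{IJ}GK_{JI}$ does not depend on $v_j$ or $v_k$. With $c=M_{jk}$,

$$\zeta_j=M_{jj}-\frac{c^2}{M_{kk}-v_k}.\tag{11}$$

Extend a two-component vector $y$ to the lattice by $Xy=(y,GK_{JI}y)$. Direct multiplication gives

$$(i\omega-h)Xy=\big([M-\mathrm{diag}(v_j,v_k)]y,\,0\big),\qquad Y\equiv\mathrm{Im}\,M=\omega X^\dagger X.\tag{12}$$

Finally, let $x$ be the vector with $x_k=1$ that solves $(i\omega-h)x=0$ at every present site except $k$. It depends neither on $v_k$ nor on which site we call $j$. We have $x=X(x_j,1)$ and

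$$c=-(M_{jj}-v_j)x_j,\qquad(i\omega-v_j)x_j=(Kx)_j.\tag{13}$$

*General parameters.* Give the upper half-plane the hyperbolic metric $|d\zeta|/\mathrm{Im}\,\zeta$. The function $\ln|\zeta|$ has Lipschitz constant one in this metric. The real Möbius maps that preserve the half-plane are isometries, so the two logarithms above also have Lipschitz constant one. The same holds for $\omega/(\zeta-v)$ in the region $\mathrm{Im}\,\zeta\ge\omega$, which is geodesically convex.

As $v_k$ runs over $\mathbb R\cup\{\infty\}$, Eq. (11) traces a circle with center $M_{jj}+ic^2/(2Y_{kk})$ and radius $|c|^2/(2Y_{kk})$. Its highest and lowest points have heights $Y_{jj}+(\mathrm{Re}\,c)^2/Y_{kk}$ and $\det Y/Y_{kk}$. We may therefore take $D_{jk}$ to be its hyperbolic diameter, which is the logarithm of the ratio of these heights:

$$D_{jk}=\ln\left(1+\frac{|c|^2}{\det Y}\right).\tag{14}$$

Put $\psi=X(1,0)$. By Eq. (12), $\det Y/\omega^2$ is the Gram determinant of $\psi$ and $x$, so

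$$\det Y=\omega^2\|x\|^2\,\mathrm{dist}(\psi,\mathbb Cx)^2.$$

Row $j$ of $i\omega-h$ annihilates $x$, maps $\psi$ to $M_{jj}-v_j$, and has squared norm at most $\omega^2+v_j^2+\sigma^2$. Therefore

$$\mathrm{dist}(\psi,\mathbb Cx)^2\ge\frac{|M_{jj}-v_j|^2}{\omega^2+v_j^2+\sigma^2}.$$

Combining this with Eqs. (13) and (14) gives

$$D_{jk}\le\frac{|(Kx)_j|^2+\sigma^2|x_j|^2}{\omega^2\|x\|^2}.\tag{15}$$

The on-site energies now enter only through the single vector $x$.

*Gapped case.* Put $g_j=(M_{jj}-v_j)^{-1}$ and $g_k=(M_{kk}-v_k)^{-1}$, with $g_k=0$ if $k$ is deleted. Both are diagonal resolvent elements, so their moduli are at most $1/\Omega$. Moreover,

$$\zeta_j-v_j=g_j^{-1}(1-c^2g_jg_k).$$

If $y_j\equiv|c|^2/\Omega^2<1$, a change at $k$ alters $\ln|\zeta_j-v_j|$ by at most $2\,\mathrm{artanh}\,y_j$. By Eq. (11), it alters $(\zeta_j-v_j)^{-1}$ by at most $\Omega^{-2}|c|^2(2/\Omega)=2y_j/\Omega$. Using Eq. (13) and $|M_{jj}-i\omega|\le\sigma^2/\Omega$, we may thus take

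$$D_{jk}=4\,\mathrm{artanh}\,y_j,\qquad\sqrt{y_j}\le\frac{|(Kx)_j|+\sigma^2|x_j|/\Omega}{\Omega}.\tag{16}$$

### C. Summing over the lattice

For $\theta\ge1$, define

$$\alpha(\theta)=\sup\ \frac14\sum_{j\ne k}\theta^{|j-k|}\delta_{jk}.\tag{17}$$

The supremum is over $k$ and all configurations, including those with deleted sites. It stands outside the sum, so the same $x$ serves for every $j$.

Divide the lattice into shells at distance $i$ from $k$. Let $b_i$ be the norm of the block $C$ of $K$ that maps shell $i$ to shell $i+1$. Take $k$ as the origin. A point of shell $i$ with $\nu\le i$ nonzero coordinates has $\nu$ outward neighbors that each have $\nu$ inward neighbors. It has $2(d-\nu)$ further outward neighbors, each with $\nu+1$ inward neighbors. The row sums of $C^TC/t^2$ are therefore at most

$$\nu^2+2(d-\nu)(\nu+1)=d^2+1-(\nu-d+1)^2.$$

It follows that

$$b_i^2\le\min\{b^2,\ (i+1)\sigma^2\}.\tag{18}$$

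Let $a_i$ be the sum of $|x_l|^2$ over shell $i$, and put $\tau_i=\sum_{i'\ge i}a_{i'}$, $u=b^2/\Omega^2$ and $\kappa=u/(1+u)$. Beyond shell $i$, the vector $x$ is the resolvent of the outer region applied to a source of norm at most $b_i\sqrt{a_i}$. Hence $\tau_{i+1}\le ua_i$, which implies

$$a_{i+1}\le ua_i,\qquad\tau_i\le\kappa^i\tau_0.\tag{19}$$

On shell $i\ge1$, the norm of $Kx$ is at most $b(\sqrt{a_{i-1}}+\sqrt{a_{i+1}})\le b(1+u)\sqrt{a_{i-1}}$.

*Regime (a).* Equation (15) gives

$$\sum_{|j-k|=i}D_{jk}\le u(1+3u+u^2)\,a_{i-1}/\tau_0.\tag{20}$$

Choose $\theta=1/q$ and put $w=\theta u=5T^2/\omega^2\le5/\pi^2$. Summation by parts and Eq. (19) give

$$\sum_{i\ge0}\theta^i\frac{a_i}{\tau_0}\le1+\frac{(\theta-1)\kappa}{1-\theta\kappa}=\frac1{1+u-w}.$$

Consequently,

$$\sum_j\theta^{|j-k|}D_{jk}\le\frac{w(1+3u+u^2)}{1+u-w}\le w+3w^2+w^3.$$

The last inequality is equivalent to $(w-u)(2+u-2w-w^2)\ge0$, which holds here. Equation (10) now yields

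$$\alpha(1/q)\le\tfrac12\left(\tfrac58+\tfrac{75}{96}+\tfrac{125}{960}\right)<0.769.$$

*Regime (b).* Again choose $\theta=1/q$. Now

$$u\le w=\theta u=\frac{4\gamma T}{5(\omega^2+\gamma^2)}\le\frac2{5\pi},\qquad\sum_\omega w\le\frac15.$$

Since $a_0=1$, Eqs. (16) and (19) give $\sum_{|j-k|=i}y_j\le(1+2u)^2u^i$. In particular, $y_j<0.201$. Using $\mathrm{artanh}\,y\le y/(1-y^2)$, we find

$$\sum_j\theta^{|j-k|}D_{jk}\le\frac{4(1+2u)^2}{1-0.201^2}\,\frac w{1-w}<7.53\,w.$$

Thus $\alpha(1/q)<0.753$. In both regimes,

$$\alpha(1/q)\le0.77.\tag{21}$$

*A bound for every temperature and dimension.* Rescale $x$ so that $\tau_0=1$, and put $\bar i=\sum_iia_i=\sum_{i\ge0}\tau_{i+1}$. Multiply the equation for $x$ by $x^*$, sum over the sites beyond shell $i$, and take the imaginary part. This gives

$$\omega\tau_{i+1}\le b_i\sqrt{a_ia_{i+1}}.$$

Summing over $i$ with Eq. (18) and the Cauchy–Schwarz inequality gives $\omega\bar i\le\sigma\sqrt{\bar i}$. Hence $\bar i\le s\equiv\sigma^2/\omega^2$.

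By Eq. (18), the norm of $Kx$ away from $k$ is at most $\sigma(\sqrt{1+\bar i}+\sqrt{\bar i})$. Also, $\tau_1\le\bar i$. Equation (15) and $2\sqrt{s(1+s)}\le2s+(1+s)/2$ then give

$$\sum_jD_{jk}\le s\big[(\sqrt{1+s}+\sqrt s)^2+s\big]\le\tfrac32s+\tfrac{11}2s^2.$$

For arbitrary parameters, we conclude that

$$\alpha(1)\le A\equiv\tfrac3{32}(\beta\sigma)^2+\tfrac{11}{384}(\beta\sigma)^4.\tag{22}$$

In particular, $A\le5/6$ for $T\ge\sigma/2$.

### D. From influences to errors

We recall the comparison argument of Refs. [12,13]. Consider boson distributions $\mathbb P$ and $\mathbb P'$ on a finite set $B$, with single-site conditional distributions $\mathcal W_l$ and $\mathcal W_l'$. For weights $\chi_l>0$, put $\Delta(n,n')=\sum_{l:\,n_l\ne n_l'}\chi_l$. Suppose that, for some $\alpha<1$ and all $n,n'$,

$$\sum_l\chi_l\|\mathcal W_l(\cdot|n)-\mathcal W_l'(\cdot|n')\|\le\alpha\Delta(n,n')+Q(n).\tag{23}$$

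Let $\mathcal D$ be the infimum of $\langle\Delta\rangle$ over couplings, that is, over joint distributions with marginals $\mathbb P$ and $\mathbb P'$. Then

$$\mathcal D\le\langle Q\rangle/(1-\alpha).\tag{24}$$

Indeed, take any coupling and choose $l$ uniformly. Resample $n_l$ and $n_l'$ from their conditional distributions so that they disagree with the least possible probability. The marginals are preserved, and the new mean distance is at most

$$\Big(1-\frac{1-\alpha}{|B|}\Big)\langle\Delta\rangle+\frac{\langle Q\rangle}{|B|}.$$

This cannot be less than $\mathcal D$. Letting $\langle\Delta\rangle\to\mathcal D$ proves Eq. (24).

Now assume $\alpha(\theta)\le\alpha<1$, and take $B=B_r(j)$ and $\chi_l=\theta^{-|l-j|}$. We compare the full model, conditioned on any configuration outside $B$, with the isolated cluster. To pass from one to the other, change the differing sites of $B$ one at a time, and then delete the sites at distance $r+1$ one at a time. These deletions disconnect $B$ from the rest of the lattice.

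Since $\chi_l\le\chi_k\theta^{|l-k|}$, Eqs. (9) and (17) show that a step at $k$ contributes at most $\alpha\chi_k$ to the left side of Eq. (23). That equation therefore holds with $Q=\alpha\Sigma_{r+1}\theta^{-r-1}$.

Let $F$ be a function of the hybridization $\zeta_j$ that changes by at most $C_F\delta_{jk}$ in a step at $k$. Equation (17) gives $\delta_{jk}\le4\alpha\chi_k$. Along the same path, the two averages of $F$ thus differ by at most $4\alpha C_F(\mathcal D+\Sigma_{r+1}\theta^{-r-1})$. Using Eq. (24) and averaging over the outside configuration, we obtain

$$\big|\langle F\rangle-\langle F\rangle^{(r)}\big|\le C_F\frac{4\alpha}{1-\alpha}\Sigma_{r+1}\theta^{-r-1}.\tag{25}$$

For $\alpha=0.77$, the factor $4\alpha/(1-\alpha)$ is less than $13.4$.

## IV. RESULTS

### A. Efficiency and entropy

Take $F=\mathcal W_j(m)\rho_j(m)$ or $F=\mathcal W_j(m)[1-\rho_j(m)]$. By Eq. (8) and the definition of $\delta_{jk}$, we may use $C_F=(1+1/\pi)\Gamma p_j(m)$. In regimes (a) and (b), for every site, state and level, Eq. (25) gives

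$$\big|P_j(m,n_f)-P_j^{(r)}(m,n_f)\big|\le18\,\Gamma\,\Sigma_{r+1}\,q^{r+1}\,p_j(m).\tag{26}$$

The factor $p_j(m)$ keeps the empty part of the trap from accumulating errors. Equation (8) implies $\sum_{j,m}mp_j(m)\le\Gamma N$, and hence

$$\boxed{\ \big|\mathcal E-\mathcal E^{(r)}\big|\le18\,\Gamma^2\,\Sigma_{r+1}\,q^{r+1}.\ }\tag{27}$$

The same expression bounds the relative error of $N$ when $N$ is itself calculated at level $r$.

On the square lattice with $T>t$, we have $\Gamma\le\cosh^21$, which gives the bound $410(r+1)(t/T)^{2r+2}$. Keeping the temperature dependence of $\Gamma$, an error below $0.005$ is guaranteed by 25-site clusters at $T=4t$, and by 145-site clusters at $T=2t$.

For the partition function, Eqs. (2) and (6) give the identity

$$\langle1/\bar R_j\rangle=\mathcal Z_j^{(0)}\,\mathcal Z[\Lambda\setminus j]/\mathcal Z[\Lambda].$$

Here $F=1/\bar R_j$ lies in $[1/\Gamma,1]$ and has $C_F=1$. Applying Eq. (25) on each $\Lambda_j$, taking logarithms and summing gives

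$$\big|\ln\mathcal Z-\ln\mathcal Z^{(r)}\big|\le E_r\equiv14\,\Gamma L\,\Sigma_{r+1}\,q^{r+1}.\tag{28}$$

At fixed chemical potentials, $\Phi(\beta)=\ln\mathcal Z$ is convex and the entropy is $S=\Phi-\beta\Phi'$. For $0<\epsilon<1$, it follows that

$$\Phi(\beta)-\frac{\Phi(\beta+\epsilon\beta)-\Phi(\beta)}\epsilon\le S\le\Phi(\beta)-\frac{\Phi(\beta)-\Phi(\beta-\epsilon\beta)}\epsilon.\tag{29}$$

Suppose $T/(1+\epsilon)$ lies in regime (a) or (b), and evaluate $E_r$ at that temperature. Replacing $\Phi$ by $\ln\mathcal Z^{(r)}$ moves each end of the interval by at most $(1+2/\epsilon)E_r$. This gives a computable bracket for the full entropy, including that of the bosons. It closes as $r\to\infty$ and then $\epsilon\to0$.

Finite-size effects are controlled as well. If two lattices agree on $B_r(j)$ at the same chemical potentials, their values of $P_j$ differ by at most twice the bound (26).

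### B. Comparison with the power series

At fixed $T$, the error (26) in regime (a) is $O(t^{2r+2})$. Level $r$ therefore reproduces the SC series through order $t^{2r+1}$. The expansion of Ref. [4] is the quadratic Taylor polynomial of level one.

Adding more Taylor terms cannot give our result. Take the infinite uniform lattice with $U_{bf}=0$ and $\mu_f\ne0$. With $f$ the Fermi function,

$$P(1,1)=p(1)\int\frac{d^dk}{(2\pi)^d}\,f\Big(-2t\sum_{a=1}^d\cos k_a-\mu_f\Big).$$

The coefficient of $t^{2\ell}$ is $p(1)f^{(2\ell)}(-\mu_f)/(2\ell)!$ times the $2\ell$-th moment of $2\sum_a\cos k_a$. The $2\ell$-th root of this moment tends to $2d$. The even part of $f(E-\mu_f)$ has its nearest poles at $E=\pm\mu_f\pm i\pi T$. The radius of convergence in $t$ is therefore $\sqrt{\mu_f^2+\pi^2T^2}/(2d)$.

Thus, for every $T<2dt/\pi$, there are parameters for which the series diverges. On the square lattice this threshold is $1.27t$, and it exceeds $T_*$ in every dimension.

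The cluster sequence in fact converges geometrically for all $T\ge\sigma/2=t\sqrt{d/2}$. Equations (19), (20) and (22) give

$$\alpha(\theta)\le\frac56+\frac12\sum_\omega u(1+3u+u^2)\sum_{i\ge1}(\theta^i-1)\kappa^{i-1}.$$

In this range, $u\le4b^2/[\pi\sigma(2\ell+1)]^2$. By dominated convergence, the last term tends to zero uniformly as $\theta\downarrow1$. Some $\theta>1$ depending only on $d$ therefore gives $\alpha(\theta)\le0.9$, and Eq. (25) applies. The ratio between the threshold of the power series and ours grows as $\sqrt d$.

At fixed $d\ge2$, the scales $t$ and $t^2/\gamma$ are optimal up to constants for this kind of locality. We proved Eq. (26) conditionally on any outside configuration, so it implies exponential decay of the boson correlations. For $n_j\in\{0,1\}$, $V_j=0$ and $\mu_b=\mu_f=U_{bf}/2$, Kennedy and Lieb [5] proved long-range order at low temperature for every $U_{bf}\ne0$. At large coupling, this order persists up to a constant times $t^2/|U_{bf}|$. The choice $|U_{bf}|=t$ limits regime (a), and the choice $|U_{bf}|\gg t$ limits regime (b).

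### C. Low temperatures in a trap

A wide trap violates the gap condition, because $v_j(1)$ crosses zero somewhere outside the cloud. Call $m$ *resonant* at $j$ if $|v_j(m)|<2dt+\gamma$, and assume that every site has a nonresonant state. Let $\eta_j$ be the total atomic probability of the resonant states at $j$, and put $\eta=\sum_j\eta_j$. We use a prime for the model in which these states are forbidden. That model is gapped, and we take $T>T_\gamma$.

Apply Eq. (23) to the two models with all $\chi_l=1$. Given $n$ and $n'$, form $n''$ by replacing the resonant entries of $n$ with those of $n'$. Let $\mathcal R(n)$ count these entries. The left side of Eq. (23) is bounded in three steps:

1. Passing from $\mathcal W(\cdot|n)$ to $\mathcal W(\cdot|n'')$ contributes at most $A\mathcal R(n)$, by Eq. (22).
2. Passing from $\mathcal W(\cdot|n'')$ to $\mathcal W'(\cdot|n'')$ contributes the total conditional probability of resonance, which is at most $\Gamma_0\eta$ by Eq. (8).
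3. Passing from $\mathcal W'(\cdot|n'')$ to $\mathcal W'(\cdot|n')$ contributes at most $0.77\Delta(n,n')$, by Eq. (21).

Since $\langle\mathcal R\rangle\le\Gamma_0\eta$, Eq. (24) gives $\mathcal D\le(1+A)\Gamma_0\eta/0.23$.

The mean number of pairs is the average of $\sum_{j:\,n_j=1}\rho_j(1)$. Changing one site alters this sum by at most $1+4A/\pi$. Using $\Gamma_0\le e^{\beta\sigma}$, the two models therefore differ in their mean number of pairs by at most $N\xi$, where

$$\xi=6(1+A)^2e^{\beta\sigma}\,\eta/N.$$

The primed model also has, on average, at most $N+\mathcal D\le N(1+\xi)$ sites with one boson. Applying Eqs. (8) and (26) to it, and still normalizing by $N$, we obtain

$$\big|\mathcal E-\mathcal E'^{(r)}\big|\le\xi+41(1+\xi)\,\Sigma_{r+1}\,(T_\gamma/T)^{r+1}.\tag{30}$$

Restoring the resonant states one site at a time and using Eq. (8) also gives

$$0\le\ln\mathcal Z-\ln\mathcal Z'\le\Gamma_0\sum_j\frac{\eta_j}{1-\eta_j}.$$

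The entropy bracket (29) therefore carries over with this additional error.

As an example, take $U_{bf}=-U$ with $U>8dt$, and let $V_j\ge0$, $\mu_f=-U/2$, $\mu_b\le-U/4$ and $\gamma=U/4-2dt$. The state $m=0$ is never resonant. At most one $m\ge1$ is resonant at a site, and only if $V_j>U/4$. Its probability is at most $2e^{\beta U/4}\phi_j(m)\le2e^{-\beta V_j}$. Hence

$$\eta\le2\sum_{j:\,V_j>U/4}e^{-\beta V_j}.$$

For a harmonic trap and $U\gg t$, the extra error $\xi$ is thus exponentially small in $U/T$. Convergence up to this error extends down to $T_\gamma\simeq25t^2/U$ on the square lattice.

## V. MONTE CARLO SAMPLING

Direct summation over a cluster becomes expensive at large $r$, but the same estimates control sampling. A heat-bath update chooses a site $j$ uniformly and redraws $n_j$ from $\mathcal W_j$. This can be done without an occupation cutoff: propose $m$ from $p_j$, accept it with probability $R_j(m)/\Gamma$, and repeat until a proposal is accepted. The mean number of proposals is at most $\Gamma$.

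In regimes (a) and (b), and for arbitrary parameters when $T\ge t\sqrt{d/2}$, we have $\alpha(1)\le5/6$. Couple a chain with any initial state to an equilibrium chain as in Sec. III D, with $\chi_l=1$ and $Q=0$. Each update multiplies their mean distance by at most $1-1/(6L)$. After $\mathcal N$ updates,

$$\|\mathbb P_{\mathcal N}-\mathbb P\|\le L\,e^{-\mathcal N/(6L)}.\tag{31}$$

Thus $6L\ln(L/\varepsilon)$ updates suffice for accuracy $\varepsilon$.

For given $N$ and chemical potentials, the efficiency can be estimated as follows.

1. Choose $r=O(\ln(1/\varepsilon))$ so that the cluster error is below $\varepsilon$.
2. Draw a site $j$ with probability proportional to $p_j(1)$.
3. Equilibrate the cluster $B_r(j)$ for the number of updates given by Eq. (31), with $|B_r(j)|$ in place of $L$.
4. Record $R_j(1)\rho_j(1)/\bar R_j$. In evaluating $\bar R_j$, dropping a tail of $p_j$ of mass $\varepsilon$ causes a relative error of at most $\Gamma\varepsilon$.
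5. Average over independent repetitions and multiply by $\sum_jp_j(1)/N$.

The recorded quantity and the final factor are each at most $\Gamma$. Hence $O(\varepsilon^{-2})$ repetitions give $\mathcal E$ to $O(\varepsilon)$ at any fixed confidence level. Each repetition needs a number of matrix operations that is polynomial in $\ln(1/\varepsilon)$, on matrices whose size is also polynomial in $\ln(1/\varepsilon)$. Once the atomic probabilities are tabulated, the cost does not depend on the lattice size or the particle number.

## VI. CONCLUSION

We have extended the second-order SC calculation of Ref. [4] to a convergent method with proved errors for the efficiency, the local occupation probabilities and the entropy. On the square lattice it covers all $T\ge t$ for every interaction and trap, including temperatures where the hopping series diverges. At strong coupling it reaches the scale $t^2/|U_{bf}|$, up to an explicit error from resonant states. In $d$ dimensions, convergence and rapid sampling hold for $T\ge t\sqrt{d/2}$.

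The constants are worst-case values, and the bounds apply to the cluster approximations rather than to their Taylor truncations. On the square lattice, the gapped estimate improves on $T=t$ only when $\gamma>6.25t$. For the couplings $|U_{bf}|\le16t$ studied in Ref. [4], the agreement below $T=t$ therefore remains a numerical observation. We have not treated boson tunneling or thermometry.
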